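\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On skew loops and saddle surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A skew loop is a closed space curve no two of whose tangent lines are parallel. Ghomi and
Solomon showed that, among surfaces with a point of positive curvature, only quadrics carry
no skew loops, and they asked whether this remains true for negative curvature. We prove
that it does not. No skew loop lies on the graph of a function with $h_{xx}>0>h_{yy}$ over
a convex domain. Hence every negatively curved surface is locally free from skew loops, and
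there are complete examples other than quadrics, such as Cayley's ruled cubic. On a
non-planar minimal surface, arbitrarily small skew loops occur exactly at the flat points.

{\it MSC}: 53A04, 53A05, 53A10

{\it Key words}: skew loops, negative curvature, parallel tangents, index of a vector
field, minimal surfaces
\end{abstract}
\bigskip

\section{Introduction and statement of results}

Which surfaces in 3-space carry a closed curve whose tangent lines all have different
directions? Such curves are called {\it skew loops}. Their existence, contrary to a
conjecture of H. Steinhaus, was established by B. Segre \cite{Se}, and they later entered
M. Ghomi's work on the shadow problem \cite{Gh}.

For positive curvature the answer is due to Ghomi and B. Solomon \cite{G-S}: {\it a
connected $C^2$ surface with a point of positive curvature is free from $C^2$ skew loops if
and only if it lies on a quadric.} In the same paper (Appendix B, Problem B.1) they asked
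which non-positively curved surfaces admit skew loops and, specifically, whether a surface
that has a point of negative curvature and no skew loops must be a quadric.

The results obtained since then all point to a positive answer. S. Tabachnikov \cite{Ta}
proved that negatively curved quadrics carry no generic skew loops, and J.-P. Sha and
Solomon \cite{S-S} removed the genericity assumption. Solomon \cite{So1} singled out the
one-sheeted hyperboloid as the only negatively curved surface of revolution without skew
loops. In \cite{So2} he raised the question again and proved: {\it a complete embedded
negatively curved surface that meets some plane transversally along an oval contains a skew
loop, unless it is a one-sheeted hyperboloid.}

In this note we show that the answer is nevertheless negative. By a {\it loop} we mean a
$C^1$ immersion of the circle; self-intersections are allowed and no general position is
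assumed. A loop is skew if its tangent vectors at any two distinct points of the circle are
linearly independent. This property is affine invariant. All surfaces are of class $C^2$.

\begin{theorem} \label{main}
Let $\Omega\subset\R^2$ be a convex open set and let $h:\Omega\to\R$ be a $C^2$ function
with $h_{xx}>0$ and $h_{yy}<0$. Then the graph of $h$ contains no skew loop.
\end{theorem}

Near a point of negative curvature, any surface is such a graph over a small disc in its
tangent plane, with the axes along the principal directions. Together with the theorem of
Ghomi and Solomon, this settles the local problem wherever the curvature is non-zero.

\begin{corollary} \label{local}
Every point of negative curvature on a surface has a neighborhood without skew loops.
Consequently, a point of non-zero curvature has $C^2$ skew loops in all its neighborhoods
if and only if the curvature there is positive and no neighborhood of the point lies on a
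quadric.
\end{corollary}

Completeness does not restore the characterization of quadrics. The functions on $\R^2$
with $h_{xx}>0>h_{yy}$, for instance $\cosh x-\cosh y$, form an infinite-dimensional convex
cone, and their graphs are complete, embedded and negatively curved. There are ruled
examples as well.

\begin{corollary} \label{ruled}
For every $C^2$ function $g:\R\to\R$, the complete negatively curved surface $z=xy+g(x)$
contains no skew loop. In particular, Cayley's cubic $z=xy-x^3/3$ contains none.
\end{corollary}

Indeed, a loop on this surface lies over a bounded convex open set. The second derivative
of $xy+g(x)$ along the vector $(1,\pm\lambda)$ equals $g''(x)\pm2\lambda$, and for large
$\lambda$ it has the sign $\pm$ throughout that set. Theorem \ref{main} applies after a
linear change of the coordinates $x,y$.

For loops without self-intersections a weaker, coordinate-free hypothesis is enough, and it
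gives a stronger conclusion.

\begin{theorem} \label{simple}
Let $M$ be a simply connected negatively curved surface in $\R^3$ whose tangent planes at
distinct points are never parallel. Then every simple loop in $M$ has at least two pairs of
points with opposite unit tangent vectors.
\end{theorem}

The last result shows that the strict inequality for the curvature in Corollary \ref{local}
matters, even when the zeros of the curvature are isolated.

\begin{theorem} \label{minimal}
A point of a connected non-planar minimal surface has skew loops in all its neighborhoods
if and only if the curvature vanishes at this point.
\end{theorem}

The starting point of our proofs is the idea of \cite{Ta}, which for spheres goes back to
J. White \cite{Wh}. On a quadric, pairs of parallel tangents are critical points of a
function of two points of the loop. The other critical points are the diagonal and the
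double points. Their contributions can be computed, and they are not enough to satisfy the
Morse inequalities. On a general surface this function is not available, but its gradient
has an analog, a vector field on the torus. We show that, for a saddle graph, the double
points and the diagonal contribute to the index count of this field with definite signs,
which is enough to force a further zero. Counting parallel tangents by intersection
numbers was used earlier, with no constraining surface, by Tabachnikov and Yu. Tyurina
\cite{T-T}.

A global classification of the non-positively curved surfaces that admit skew loops is not
attempted here; see the problems at the end.

\section{Proof of Theorem \ref{main}}

Let $\gamma$ be a loop on the graph of $h$. Its projection $c:\R/L\Z\to\Omega$ is a $C^1$
immersion, which we parameterize by arc length. Write $T=c'=(\cos\theta,\sin\theta)$ with
$\theta:\R\to\R$ continuous. Then $\gamma'=(T,\nabla h(c)\cdot T)$. Set
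$$
\Delta(s,t)=\nabla h(c(t))-\nabla h(c(s))
$$
and define a continuous vector field on the torus by
\begin{equation} \label{field}
V(s,t)=(V_1,V_2)=\bigl(-\Delta(s,t)\cdot T(s),\ \Delta(s,t)\cdot T(t)\bigr).
\end{equation}
Interchanging $s$ and $t$ interchanges $V_1$ and $V_2$. Since $\Omega$ is convex,
\begin{equation} \label{mean}
\Delta(s,t)=H\,\bigl(c(t)-c(s)\bigr),
\end{equation}
where $H=H(s,t)$ is the mean value of the Hessian of $h$ over the segment from $c(s)$ to
$c(t)$. The matrix $H$ is symmetric and $H_{11}>0>H_{22}$. In particular, $\det H<0$.

\begin{lemma} \label{par}
Let $c(s)\neq c(t)$. The tangents to $\gamma$ at $s$ and $t$ are parallel if and only if
$V(s,t)=0$.
\end{lemma}

{\bf Proof}. The tangents are parallel if and only if $T(t)=\pm T(s)$ and
$\Delta\cdot T(s)=0$. By (\ref{mean}), $\Delta\neq0$. Hence these two conditions say
exactly that $T(s)$ and $T(t)$ are both orthogonal to $\Delta$.
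\proofend

\begin{remark} \label{grad}
{\rm If $h$ is a quadratic form, then $V$ is the gradient of $h(c(t)-c(s))$, the function
used in \cite{Ta} for paraboloids. In general $\partial V_1/\partial t$ and
$\partial V_2/\partial s$ are the values of minus the Hessian of $h$ on the pair
$T(s),T(t)$, taken at two different points, $c(t)$ and $c(s)$. So $V$ is usually not a
gradient, and one cannot produce a zero by taking a maximum.}
\end{remark}

From now on we suppose that $\gamma$ is skew. Then the zeros of $V$ off the diagonal are
precisely the double points, that is, the pairs with $c(s)=c(t)$.

Let $\eps\in(0,L/2)$ be so small that $c$ is injective on every closed interval of length
$\eps$, and let $w$ be the winding number about the origin of the closed plane curve
$s\mapsto V(s,s+\eps)$. It does not change when $\eps$ is decreased. We estimate $w$ in two
ways, first from the double points.

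\begin{lemma} \label{double}
One has $w\leq0$.
\end{lemma}

{\bf Proof}. Let $(s_0,t_0)$ be a double point. The vectors $u=T(s_0)$ and $v=T(t_0)$ are
linearly independent, since otherwise $\gamma$ would have parallel tangents at $s_0$ and
$t_0$. Let $B$ be the Hessian form of $h$ at $c(s_0)$. By (\ref{field}) and (\ref{mean}),
$$
V(s_0+\sigma,t_0+\tau)=
\begin{pmatrix} B(u,u)&-B(u,v)\\ -B(u,v)&B(v,v)\end{pmatrix}
\begin{pmatrix}\sigma\\ \tau\end{pmatrix}+o(|\sigma|+|\tau|).
$$
The determinant of this matrix is $\det B\cdot\det(u,v)^2<0$. Thus every double point is an
isolated zero of $V$ of index $-1$.

Consider the annulus $\eps\leq t-s\leq L-\eps$ in the torus. The field $V$ has no zeros on
its boundary and finitely many inside. Traverse both boundary circles in the direction of
increasing $s$. The circle $t=s+\eps$ has the annulus on its left, and the winding number
of $V$ along it is $w$. Along the other circle, $V(s,s-\eps)$ is the reflection of
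$V(s-\eps,s)$ in the line $V_1=V_2$, so the winding number is $-w$. Hence the sum of the
indices equals $2w$, and this sum is non-positive.
\proofend

The second estimate comes from the diagonal. We have no direct control of $V(s,s+\eps)$
where the loop is almost tangent to an asymptotic direction. We shall go around these
places, with the help of the next lemma.

\begin{lemma} \label{ray}
Assume that $0<\theta<\pi/2$ on an interval $(a,b)$, and let $a\leq s<t\leq b$. If
$V(s,t)=(\lambda,\lambda)$ with $\lambda\neq0$, then
$\lambda\,(\theta(t)-\theta(s))<0$.
\end{lemma}

{\bf Proof}. Write $c(t)-c(s)=(X,Y)$ and $\Delta=(p,q)$. Both $X$ and $Y$ are positive, and
(\ref{mean}) gives
\begin{equation} \label{mono}
pX-qY=H_{11}X^2-H_{22}Y^2>0
\end{equation}
(this is the well known monotonicity property of convex-concave functions \cite{Ro}).
Therefore the inequalities $p<0<q$ cannot hold together.

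By assumption, $\Delta$ is orthogonal to the non-zero vector $T(s)+T(t)$, and
$\Delta\cdot(T(t)-T(s))=2\lambda$. It follows that $\theta(s)\neq\theta(t)$ and
$$
\Delta=2\lambda\,\frac{T(t)-T(s)}{|T(t)-T(s)|^2}.
$$
On $[0,\pi/2]$ the cosine decreases and the sine increases. So
$\lambda(\theta(t)-\theta(s))>0$ would imply $p<0<q$.
\proofend

\begin{lemma} \label{diag}
One has $w>0$.
\end{lemma}

{\bf Proof}. Call the four vectors $(\pm1,0)$, $(0,\pm1)$ {\it axial}. By compactness,
there is $\eta\in(0,\pi/8)$ with the following property. If non-zero vectors $u$ and $v$
make angles at most $2\eta$ with the same axial vector $e$, then, at every point of the
convex hull of $c$, the value of the Hessian of $h$ on $(u,v)$ is positive for horizontal
$e$ and negative for vertical $e$. Decrease $\eps$ so that $\theta$ varies by less than
$\eta$ on every closed interval of length $\eps$.

The points of the circle at which $T$ is axial form a closed set. Both horizontal and
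vertical tangents occur, at the extrema of the two coordinates of $c$. On each
complementary open arc $(a,b)$ the vector $T$ stays in one open quadrant. Call such an arc
{\it essential} if $|\theta-\theta(a)|$ reaches the value $\eta$ on $[a,b]$. Essential arcs
are longer than $\eps$, so there are finitely many of them. As $T$ passes from a horizontal
to a vertical position, there is an arc with $T(a)$ horizontal and $T(b)$ vertical, and
this arc is essential.

For each essential arc $(a,b)$, remove from the circle $t=s+\eps$ the segment from
$(a,a+\eps)$ to $(b-\eps,b)$, and insert instead a detour consisting of two legs:
$$
(a,a+\eps)\ \longrightarrow\ (a,b)\ \longrightarrow\ (b-\eps,b).
$$
Both coordinates of $c$ are strictly monotone on $[a,b]$. Hence the closed triangle with
these three vertices contains no double points, and so no zeros of $V$. Therefore the
winding number of $V$ along the new closed path is still $w$.

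We compute it by counting crossings of the line $V_1=V_2$. This line consists of the origin
and the rays $R_+$ and $R_-$ spanned by $(1,1)$ and $(-1,-1)$. It separates the open
half-planes $U_+=\{V_2>V_1\}$ and $U_-=\{V_2<V_1\}$. For a path in the punctured plane with
endpoints off the line, define its {\it count} to be the increment of the integer part of
$(\arg V-\pi/4)/\pi$. The count is additive, and the count of our closed path is $2w$. We
use two evident rules.

(A) A path that avoids $R_+$ and goes from $U_+$ to $U_-$ has count $1$. So does a path
that avoids $R_-$ and goes from $U_-$ to $U_+$.

(B) A path that avoids one of the two rays and has both ends in the same half-plane has
count $0$.

Let $(s,s+\eps)$ be a point of the circle that has been kept. Then $[s,s+\eps]$ contains a
point lying in no essential arc, and at this point $T$ is within $\eta$ of an axial vector
$e$. Hence $T(s)$, $T(s+\eps)$ and the chord $c(s+\eps)-c(s)$ are within $2\eta$ of $e$. By
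(\ref{field}) and (\ref{mean}), $V_1<0<V_2$ if $e$ is horizontal, and $V_2<0<V_1$ if $e$ is
vertical. So the kept parts of the circle have count $0$. Moreover, the image of the detour
over $(a,b)$ starts in $U_+$ if $T(a)$ is horizontal and in $U_-$ if $T(a)$ is vertical.
Its end is determined by $T(b)$ in the same way.

Now consider one detour. Reflections in the coordinate axes, applied to both $h$ and $c$,
preserve the hypothesis of the theorem and the field $V$. So we may assume that
$0<\theta<\pi/2$ on $(a,b)$. By Lemma \ref{ray}, $V$ avoids $R_+$ wherever
$\theta(s)\leq\theta(t)$, and it avoids $R_-$ wherever $\theta(s)\geq\theta(t)$. On the
first leg $s=a$, and on the second $t=b$. There are four cases.

Case 1: $\theta(a)=0$, $\theta(b)=\pi/2$. Both legs avoid $R_+$, and the path goes from
$U_+$ to $U_-$. The count is $1$.

Case 2: $\theta(a)=\pi/2$, $\theta(b)=0$. Both legs avoid $R_-$, and the path goes from
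$U_-$ to $U_+$. The count is $1$.

Case 3: $\theta(a)=\theta(b)=0$. The first leg starts in $U_+$ and avoids $R_+$, while the
second avoids $R_-$ and ends in $U_+$. At the corner $(a,b)$ we have $T(a)=T(b)$, so
$V_1=-V_2\neq0$. If this value of $V$ lies in $U_+$, the count is $0$ by (B). If it lies in
$U_-$, the count is $2$ by (A).

Case 4: $\theta(a)=\theta(b)=\pi/2$. This is Case 3 with the indices $+$ and $-$
interchanged, and the count is again $0$ or $2$.

All counts are non-negative, and Case 1 occurs at least once. Thus $2w>0$.
\proofend

Lemmas \ref{double} and \ref{diag} contradict each other. So $\gamma$ is not skew, and
Theorem \ref{main} is proved.

\section{Simple loops and flat points. Open questions}

We begin with Theorem \ref{simple}. The argument is modeled on H. Hopf's proof of the
theorem of turning tangents \cite{Ho}, and it also uses that theorem.

A closed surface in $\R^3$ has points of positive curvature, so $M$ is diffeomorphic to the
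plane. Let $\nu$ be a unit normal field, which orients $M$, and let $e$ be a continuous
unit tangent field on $M$. Let $\gamma:\R/L\Z\to M$ be a simple loop, parameterized by arc
length. Set $T=\gamma'$, and let $\theta(s)$ be a continuous determination of the angle
from $e$ to $T(s)$. By Hopf's theorem, after reversing $\gamma$ if necessary,
$\theta(s+L)=\theta(s)+2\pi$. We define two functions on the closed strip
$$
S=\{(s,t):\ s\leq t\leq s+L\}.
$$

For $x,y\in M$, let $R(x,y)$ be the rotation about $\nu(x)\times\nu(y)$ that takes $\nu(x)$
to $\nu(y)$, with $R(x,x)$ the identity. Since $\nu(y)$ is never equal to $-\nu(x)$, it is
continuous on $M\times M$. This space is simply connected, so the angle from $e(y)$ to
$R(x,y)e(x)$ has a continuous real determination $\mu(x,y)$ that vanishes on the diagonal.
The first function is
$$
\Theta(s,t)=\theta(t)-\theta(s)-\mu(\gamma(s),\gamma(t)).
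$$
It measures the angle from $R(\gamma(s),\gamma(t))\,T(s)$ to $T(t)$. It equals $0$ for
$t=s$ and $2\pi$ for $t=s+L$.

In the interior of $S$ the points $\gamma(s)$ and $\gamma(t)$ are distinct, so the vector
$\nu(\gamma(s))\times\nu(\gamma(t))$ is non-zero. Let $\ell(s,t)$ be its normalization.
Since $d\nu(T)\neq0$, the vector $\ell$ extends continuously to $S$: it has the direction
of $\nu\times d\nu(T)$ for $t=s$, and the opposite direction for $t=s+L$. The second
function, $\alpha(s,t)$, is a continuous determination of the angle from $\ell(s,t)$ to
$T(s)$ in the tangent plane at $\gamma(s)$.

The operators $d\nu$ have negative determinant, and $M$ is contractible. Hence, in the
frame $(e,\nu\times e)$, this family of operators is homotopic through invertible ones to a
constant reflection. So while $T$ makes one turn relative to $e$, the vector
$\ell(s,s)$ makes one turn in the opposite direction. Therefore
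\begin{equation} \label{shift}
\alpha(s+L,t+L)=\alpha(s,t)+4\pi
\end{equation}
on the line $t=s$ and, by continuity, on all of $S$.

Fix an integer $j$ and consider the parallelogram $S\cap\{|s|\leq N\}$ with $N$ large. The
function $\Theta-\pi$ has opposite signs on one pair of opposite sides. By (\ref{shift}),
$\alpha-j\pi$ has opposite signs on the other pair. By the Poincar\'e--Miranda theorem, the
two functions have a common zero $(s,t)$, and it lies in the interior of $S$. There
$T(s)=\pm\ell$, so $T(s)$ is fixed by $R(\gamma(s),\gamma(t))$, and $\Theta=\pi$ means that
$T(t)=-T(s)$. By (\ref{shift}), the values $j=0,1,2,3$ give four different ordered pairs of
points of the loop, hence at least two unordered pairs. This proves Theorem \ref{simple}.
\smallskip

For Theorem \ref{minimal} we need a way to construct skew loops. As in the Cylinder Lemma
of \cite{G-S}, we look for them over plane ovals. Taking the oval close to a triangle was
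suggested by an example of D. Burago described in \cite{Ta}.

\begin{lemma} \label{triangle}
Let $h$ be a $C^1$ function near a triangle with vertices $P_1,P_2,P_3$, listed
counterclockwise, and let $d_i$ be the counterclockwise unit vector along the side opposite
to $P_i$. Assume that, for $i=1,2,3$,
\begin{equation} \label{tri}
\nabla h(X)\cdot d_i>\nabla h(P_i)\cdot d_i
\quad\mbox{for all $X$ on the closed side opposite to $P_i$.}
\end{equation}
Then every smooth oval of positive curvature that is close enough to the boundary of the
triangle, in the Hausdorff metric, lifts to a skew loop on the graph of $h$.
\end{lemma}

{\bf Proof}. If the lift of an oval is not skew, then the oval has points $X$ and $Y$ with
counterclockwise unit tangents $T$ and $-T$ such that
\begin{equation} \label{anti}
(\nabla h(X)-\nabla h(Y))\cdot T=0.
\end{equation}
Suppose that this happens for a sequence of ovals converging to the triangle. Passing to a
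limit, we obtain (\ref{anti}) for points $X$ and $Y$ of the triangle lying on its
counterclockwise support lines with directions $T$ and $-T$. The left hand side of
(\ref{anti}) is invariant under $(X,Y,T)\mapsto(Y,X,-T)$.

If one of the two support lines contains a side, we may therefore assume that $T=d_i$, that
$X$ lies on the corresponding side, and that $Y=P_i$. This contradicts (\ref{tri}).
Otherwise $X$ and $Y$ are vertices, and we may assume that $X=P_1$ and $Y=P_2$. Then $T$ is
a positive combination of $P_1-P_3$ and $P_2-P_3$, that is, of $d_2$ and $-d_1$. By
(\ref{tri}), the vector $\nabla h(P_1)-\nabla h(P_2)$ has positive scalar product with
both, and this again contradicts (\ref{anti}).
\proofend

Identify the plane with the complex line, with coordinate $\zeta$.

\begin{lemma} \label{harm}
For every $k\geq3$ there is a triangle on which $h=\im(\zeta^k)/k$ satisfies {\rm
(\ref{tri})}.
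\end{lemma}

{\bf Proof}. Let $\omega=e^{2\pi i/k}$, let $m$ be the integer part of $(k-1)/2$, and take
the vertices $1,\omega^m,\omega^{m+1}$. They divide the unit circle into arcs of length at
most $\pi$. Consider a side $AB$ with counterclockwise unit direction $d$, and let $P$ be
the opposite vertex. On the line $AB$, the quantity $\im(\bar Xd)$ is a constant
$\rho\geq0$, the distance from the line to the origin.

The derivative of $h$ at $X$ along $d$ is $\sigma(X)=\im(X^{k-1}d)$. At a $k$th root of
unity it equals $\im(\bar Xd)$. Thus $\sigma(A)=\sigma(B)=\rho$. The point $-P$ lies on the
closed counterclockwise arc from $A$ to $B$, where $\im(\bar Xd)\geq\rho$. Hence
$\sigma(P)\leq-\rho$.

If $\rho=0$, then $AB$ is a diameter and $\sigma$ vanishes on it, while $\sigma(P)<0$
because $P$ is not on the line $AB$. Let $\rho>0$. At an interior critical point $X$ of the
restriction of $\sigma$ to the side, the number $X^{k-2}d^2$ is real. Therefore
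$$
|\sigma(X)|=|X^{k-2}d^2|\,|\im(X\bar d)|=|X|^{k-2}\rho<\rho .
$$
So $\sigma>-\rho\geq\sigma(P)$ on the whole side.
\proofend

We can now prove Theorem \ref{minimal}. Where the curvature of a minimal surface is
non-zero, it is negative, and Corollary \ref{local} applies. Near a point of zero
curvature, write the surface as the graph of a real analytic function $h$ over the tangent
plane. The function $h$ is not identically zero, and its lowest order term has degree
$k\geq3$. By the minimal surface equation this term is harmonic. After a rotation it equals
$C\im(\zeta^k)/k$ with $C>0$.

As $\lambda\to0^+$, the functions $h(\lambda\zeta)/(C\lambda^k)$ converge to
$\im(\zeta^k)/k$ in the $C^1$ norm on the disc $|\zeta|\leq2$. Condition (\ref{tri}) is
$C^1$ open. By Lemmas \ref{triangle} and \ref{harm}, the graphs of these functions contain
skew loops over this disc for all small $\lambda$. These graphs are affine images of the
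graph of $h$, so the surface contains skew loops within distance $O(\lambda)$ of the given
point. This proves Theorem \ref{minimal}.

\begin{remark} \label{monkey}
{\rm For $k=3$ the triangle is equilateral and centered at the origin. So the monkey saddle
$z=\im(\zeta^3)$ contains a simple skew loop that goes around its only flat point. The
whole saddle is a non-positively curved graph over the plane, and the punctured saddle is a
negatively curved graph. Thus neither of these properties can replace the hypothesis of
Theorem \ref{main}.}
\end{remark}

Several questions remain open.
\smallskip

{\bf Problem 1}. Let $M$ be as in Theorem \ref{simple}. Can it contain a skew loop with
self-intersections? Lemma \ref{double} uses little more than the injectivity of the Gauss
map and the sign of the curvature, but Lemma \ref{diag} depends on the two fixed directions
in Theorem \ref{main}.
\smallskip

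{\bf Problem 2}. Is there a simply connected negatively curved surface that contains a skew
loop? The helicoid and Enneper's surface are natural test cases.
\smallskip

{\bf Problem 3}. A non-degenerate quadratic hypersurface of any signature contains no skew
branes, that is, closed codimension 2 submanifolds of the ambient space without parallel
tangent spaces \cite{Ta,S-S}. For which signatures is every hypersurface with a second
fundamental form of that signature locally free from skew branes? By Corollary \ref{local},
this is so for signature $(1,1)$ and not for signature $(2,0)$.

\end{document}
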